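# Disordered Electron Systems: Renormalizability to All Orders

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The scaling theory of interacting electrons in a random potential rests on one claim: every logarithmic singularity of perturbation theory can be absorbed into the parameters of a Fermi liquid. These are the resistance $t$, the frequency renormalization $Z$, the singlet and triplet amplitudes, and the wave-function renormalization $\zeta$. The claim goes back to refs. [1,2]. Di Castro and Raimondi [3] establish it to first order in $t$ and deduce the renormalization group equations from it. Our aim is to prove it to all orders in $t$, at finite interaction strength.

Without interaction, the corresponding theorem follows from the symmetry of the nonlinear $\sigma$-model [4]. The interaction breaks that symmetry, and its unbounded frequency sums produce divergences that are nonlinear in the amplitudes. Kirkpatrick and Belitz [5] pointed out that the proof is then lost, and raised the question whether the model without cooperons is nevertheless renormalizable.

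The available evidence consists of two-loop calculations. They cover spinless electrons [6,7], the specific heat with both amplitudes [8], and the limits of many valleys [9] and of large triplet amplitude [10]; see ref. [11] for a review. We know of no proof beyond two loops. Higher orders could therefore have required new couplings, such as frequency-dependent amplitudes.

Three restrictions should be stated at once. We leave out the Cooper channel, as do the group equations of ref. [3]. The interaction has finite range, which includes the Coulomb interaction screened by a gate; the unscreened endpoint is not covered. Finally, the result holds order by order in the $\sigma$-model and says nothing about the convergence of the series.

The next section defines the model and states the result. The third section shows that the poles in $\epsilon=d-2$ are polynomials in an infrared mass. The fourth shows that, when this mass is large, the free energy contains only five structures. The fifth combines these facts into the proof, and the sixth gives the group equations. The analytic estimates are in two appendices.

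## 2. Setting the stage

In this section we recall the effective action, specify its regularization, and formulate the theorem.

### 2.1. The effective action

The diffusive modes are described by a Hermitian matrix field $Q(\mathbf r)$ with $Q^2=1$ [1]. Its indices are a fermionic Matsubara frequency $\varepsilon$ at temperature $T>0$, a replica $\alpha=1,\dots,n$, and one of $N$ flavors ($N=2$ for spin).

Let $\hat\varepsilon$ be the diagonal matrix of frequencies, $\Lambda=\mathrm{sgn}\,\hat\varepsilon$ and $P_\pm=(1\pm\Lambda)/2$. The matrix $I^\alpha_m$ shifts the frequency by $2\pi Tm$ in replica $\alpha$ and vanishes on the other replicas. The $\tau_a$ are an orthonormal basis of Hermitian flavor matrices, with $\tau_0=1/\sqrt N$. We define

$$
O_D=\tfrac14\mathrm{Tr}(\nabla Q)^2,\qquad O_Z=-z\,\mathrm{Tr}\,\hat\varepsilon(Q-\Lambda),
$$

$$
O_{s,t}=\frac{\pi Tz}{2}\sum_{\alpha,m,a}\mathrm{Tr}\big[I^\alpha_m\tau_a(Q-\Lambda)\big]\,\mathrm{Tr}\big[I^\alpha_{-m}\tau_a(Q-\Lambda)\big],\tag{2.1}
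$$

where $O_s$ contains the term $a=0$ and $O_t$ the others. The action is

$$
S=\frac{\mu^\epsilon}{4\pi t}\int d^dr\,\Big\{C_DO_D+C_ZO_Z+C_sO_s+C_tO_t-C_J\,\mathrm{Tr}\,JQ\Big\}.\tag{2.2}
$$

At tree level $C_D=C_Z=C_J=1$ and $C_{s,t}=\gamma_{s,t}$. In the notation of ref. [3], $z=Z/D$ and $1+\gamma_{s,t}=Z_{s,t}/Z$. We assume $\gamma_{s,t}>-1$, and we set the renormalization scale $\mu=1$ until section 6.

The connected correlation functions of $Q$ are generated by $\mathcal F[J]=-\ln\int DQ\,e^{-S}$ at $n=0$.

### 2.2. The diagrams and their regularization

We write

$$
J=\tfrac h2\Lambda+K+j,\qquad C_JQ=W+\Lambda\sqrt{C_J^2-W^2}.\tag{2.3}
$$

Here $h>0$ is an infrared mass, $K$ commutes with $\Lambda$, and $j$ and $W$ anticommute with it. Sources and external fields have finitely many nonzero matrix elements and Fourier components, and we expand in them formally.

The propagator of $W_{\varepsilon_1\varepsilon_2}$, with $\varepsilon_1>0>\varepsilon_2$ and $\omega=\varepsilon_1-\varepsilon_2$, is the interaction-dressed ladder

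$$
G=8\pi t\int_0^\infty du\;e^{-u(p^2+h)}\Big[e^{-uz\omega}-2\pi Tzu\sum_a\gamma_a\Pi_a\int_0^1dx\,e^{-uz(1+x\gamma_a)\omega}\Big].\tag{2.4}
$$

In eq. (2.4), $\gamma_0=\gamma_s$ and $\gamma_{a>0}=\gamma_t$. The operator $\Pi_a$ connects, with unit weight, all pairs $(\varepsilon_1,\varepsilon_2)$ that have the same $\omega$, lie in one and the same replica, and belong to flavor channel $a$.

Momentum integrals are dimensionally regularized. Each diagram is a polynomial in $n$, which we evaluate at $n=0$. For sufficiently negative $\mathrm{Re}\,d$ all frequency sums converge absolutely, so a frequency cutoff can be removed there. We then continue to $d=2+\epsilon$.

We also need diagrams in which every parameter $u$ is restricted to $u\le\sigma$. Appendix A proves the following for a diagram with $L$ loops and $I$ lines.

**(A1)** It is meromorphic in $d$ and real-analytic in $\gamma_{s,t}>-1$. It tends to the unrestricted diagram as $\sigma\to\infty$.

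**(A2)** At finite $\sigma$, it and its momentum derivatives grow at most polynomially in the external momenta and frequencies. It is entire in $h$ and bounded by $c_\sigma(1+|h|)^q\exp[I\sigma\max(0,-\mathrm{Re}\,h)]$ for some $q$.

**(A3)** At $\sigma=\infty$ it has an asymptotic expansion at large $h$, of the form $h^{L\epsilon/2}$ times a series in decreasing integer powers of $h$. The coefficients are meromorphic in $d$ and analytic in $\gamma_{s,t}$.

All estimates are uniform on compact sets of $d$ that avoid the poles.

### 2.3. The renormalizability theorem

**Theorem.** *For every $N\ge1$ and all $\gamma_s,\gamma_t>-1$, one can add terms $t^\ell C_i^{(\ell)}$, $\ell\ge1$, to the five constants of eq. (2.2) so that all correlation functions of $Q$ are finite at $\epsilon=0$, to every order in $t$. Each $C_i^{(\ell)}$ is a polynomial in $1/\epsilon$ without constant term. Its coefficients depend only on $N,\gamma_s,\gamma_t$ and are analytic in the amplitudes. Moreover,*

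$$
C_Z+C_s=1+\gamma_s\tag{2.5}
$$

*to all orders.*

For $N=1$ the operator $O_t$ is absent. As an illustration, eq. (2.4) inserted in $\langle Q\rangle\simeq\Lambda(1-\frac12\langle W^2\rangle)$ gives

$$
C_J=1+\frac{2t}{N\epsilon}\sum_a\ln(1+\gamma_a)+O(t^2).\tag{2.6}
$$

This is the known correction to the density of states. It also shows why $\gamma_s=-1$ must be excluded from a theorem about $Q$.

## 3. The dependence of the poles on the mass

Here we show that, once the lower orders are finite, the remaining poles are polynomials in $h$. We use a flow equation [12] with a cutoff on Schwinger parameters, as in ref. [13]. The idea of deducing locality from cutoff independence appears, in another context, in ref. [14].

Let $\Phi[W;K]$ generate the one-particle irreducible vertices, and let $\Phi^{(\ell)}$ be its term of order $t^{\ell-1}$, counterterms included. A subscript $\sigma$ denotes the restriction $u\le\sigma$.

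A derivative with respect to $\sigma$ marks one line of a diagram. Cutting that line leaves a chain of irreducible vertices, so that

$$
\partial_\sigma\Phi_\sigma=\tfrac12\mathrm{Tr}\big[(\partial_\sigma G_\sigma)\,V_\sigma\,(1+G_\sigma V_\sigma)^{-1}\big].\tag{3.1}
$$

Here $V_\sigma$ is $\delta^2\Phi_\sigma/\delta W^2$ with the free inverse propagator removed.

Assume that $\Phi_\sigma^{(k)}$ has no pole at $\epsilon=0$ for all $k<\ell$ and all $\sigma$. At order $\ell$, for given external legs, the right-hand side of eq. (3.1) is a finite sum of one-loop rings built from these vertices. The bounds (A2) hold on a small circle around $\epsilon=0$, and therefore inside it by the maximum principle. None of the three remaining operations creates a pole.

- The marked line decays exponentially in $\omega$. The other lines of the ring carry the same $\omega$ up to external frequencies. The frequency sum thus converges uniformly.
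- The momentum integral acts on a smooth function with Gaussian decay. Such a $d$-dimensional integral is holomorphic in $d$ [15].
- A replica sum runs over the $r$ replicas already present and over a new one with weight $n-r=-r$. It is a finite linear combination.

Hence the pole part $\Delta$ of $\Phi^{(\ell)}_\sigma$ is independent of $\sigma$. By (A1) it is also the pole part of $\Phi^{(\ell)}$.

Each Taylor coefficient of $\Delta$ in $W$ and $K$ obeys the bound in $h$ of (A2). By the Paley–Wiener–Schwartz theorem [16], an entire function with that bound is the Laplace transform of a distribution supported in $[0,I\sigma]$. This holds for every $\sigma>0$, so the support is the origin. We conclude that **each Taylor coefficient of $\Delta$ is a polynomial in $h$.**

## 4. The large-mass expansion

A polynomial is fixed by its behavior at infinity. We therefore study the diagrams at large $h$.

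Our conclusions will be linear relations among the coefficients of (A3). Since these are analytic, it suffices to prove the relations at very negative $\mathrm{Re}\,d$ and order by order in $\gamma_{s,t}$. Throughout this section we thus keep only the first term of eq. (2.4) and treat the whole interaction as a vertex.

### 4.1. Power counting

Each propagator is a double line carrying two matrix indices. We call an interaction vertex a *node*. The two matrices $I^\alpha_m$ of each node cut the index lines into *segments*, so a node has two incoming and two outgoing segments.

Let $\chi$ project on a window $|\varepsilon|<E$, with $E$ a multiple of $2\pi T$, that contains all frequencies of the sources and external fields. Every matrix along a segment commutes with $\chi$. Inserting $1=\chi+(1-\chi)$ therefore makes each segment either *slow* or *fast*.

Segments containing a source or an external field are slow. A fast segment has a definite frequency, replica and flavor. We expand the propagators in the slow frequencies, which amounts to treating $\chi\hat\varepsilon$ as an insertion on slow segments.

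A *cluster* is a maximal set of nodes connected by fast segments. All its segments belong to one replica. Suppose it has $v$ nodes and $2k$ slow legs. It then contains $2v-k$ fast segments and $v-k+1$ independent fast frequencies.

If $k=0$, the replica of the cluster is summed freely and the diagram is proportional to $n$. The same holds for a closed fast line without nodes. **In the replica limit only clusters with $k\ge1$ occur.**

Appendix B shows that the order of a diagram is found by scaling the squared momenta and the fast frequencies as $h$. Propagators then count as $h^{-1}$. The vertices from $O_D$, $O_Z$ and the mass term count as $h$, while nodes and $K$ vertices count as $1$.

Consider a diagram with $V$ vertices, of which $V_\gamma$ are nodes and $V_K$ contain $K$, and with $f$ independent fast frequencies. Using $L=I-V+1$, the exponent of $h$ is at most

$$
\frac{Ld}{2}-I+(V-V_\gamma-V_K)+f=1+\frac{L\epsilon}{2}-V_K-\sum_{\rm clusters}(k-1).\tag{4.1}
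$$

Each slow insertion of $\hat\varepsilon$ lowers the exponent by one more unit. Each gradient of an external field lowers it by one half.

With the slow matrices factored out, a diagram leaves a kernel that depends on the slow frequencies at the legs of its clusters. Appendix B also proves two facts about this kernel.

**(B1)** If all clusters have $k\le2$, the leading term conserves the total frequency in each cluster and is otherwise independent of the slow frequencies and of $E$.

**(B2)** If all clusters have $k=1$, and there are no insertions or gradients, the kernel is

$$
\kappa_0+\sum_C\kappa_C\,\varepsilon_C+o(h^{L\epsilon/2}).
$$

Here $\varepsilon_C$ is the slow frequency passing through cluster $C$. The coefficients $\kappa_0$ and $\kappa_C$ do not depend on the slow frequencies, and $\kappa_C\propto h^{L\epsilon/2}$.

### 4.2. The rotated source

We now choose

$$
J=U^{-1}\big(\tfrac h2\Lambda+K'\big)U,\qquad U=e^{iX(\mathbf r)},\qquad Q_0=U^{-1}\Lambda U,\tag{4.2}
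$$

with $X$ and $K'$ supported in the window and $[K',\Lambda]=0$. At $K'=0$, $\mathcal F[J]$ is the background-field functional used at low order in ref. [6].

We change variables, $Q\to U^{-1}QU$. For finitely many massive fields, dimensionally regularized perturbation theory is invariant, without a Jacobian, under a change of variables that is a formal power series free of derivatives [17]. We apply this with a frequency cutoff, and then remove the cutoff by absolute convergence.

The source becomes $\frac h2\Lambda+K'$. In the rest of the action,

$$
\nabla Q\to\nabla Q+[A,Q],\qquad \hat\varepsilon\to U\hat\varepsilon U^{-1},\qquad I^\alpha_m\tau_a\to UI^\alpha_m\tau_aU^{-1},
$$

where $A=U\nabla U^{-1}$.

Fast segments are unaffected. A slow segment between nodes at $\mathbf r$ and $\mathbf r'$ has the form $U^{-1}(\mathbf r)[\cdots]U(\mathbf r')$. The bracket is a product of projectors $P_\pm\chi$ and of insertions of $U\hat\varepsilon U^{-1}$, $K'$ and $A$.

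When gradients are neglected, a slow segment is therefore a product of $\hat\varepsilon$, $U^{-1}K'U$ and

$$
P^0_\pm=U^{-1}P_\pm\chi U=P_\pm\chi\pm\tfrac12(Q_0-\Lambda).\tag{4.3}
$$

### 4.3. The surviving terms

By (B1) and flavor symmetry, a cluster with $k=1$ acts at leading order as a multiple of the identity on the slow line crossing it. A closed slow line with no further insertion gives either zero or $\mathrm{Tr}P_\pm^0\propto n$. The leading term in eq. (4.1), and the whole of $\kappa_0$, thus vanish.

Exactly one unit of the exponent remains. Gradients come in pairs by rotational invariance, so this unit can be spent in four ways.

*(i) One frequency.* The matrix $\hat\varepsilon$ appears once on a slow line, either as an insertion or through $\kappa_C$. The line gives zero or

$$
\mathrm{Tr}\,\hat\varepsilon P^0_\pm=\pm\tfrac12\mathrm{Tr}\,\hat\varepsilon(Q_0-\Lambda)+O(n).
$$

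This is a multiple of $O_Z[Q_0]$.

*(ii) One source.* The result is a combination of $\mathrm{Tr}P_+K'$ and $\mathrm{Tr}P_-K'$. Let $R$ reverse all frequencies. The action is invariant under $Q\to-RQR$, $J\to-RJR$, and this leaves only $\mathrm{Tr}\Lambda K'$.

*(iii) One cluster with $k=2$.* Each outgoing leg returns to an incoming leg through a product of projectors. By (B1) the result is a multiple of

$$
T\sum_\alpha\ \sum_{\varepsilon_1+\varepsilon_3=\varepsilon_2+\varepsilon_4}(P^0_\pm)^{\alpha\alpha}_{\varepsilon_1\varepsilon_2}\otimes(P^0_\pm)^{\alpha\alpha}_{\varepsilon_3\varepsilon_4},
$$

with independent signs and a $U(N)$-invariant contraction of the flavors. We substitute eq. (4.3). The term without $Q_0-\Lambda$ is proportional to $n$. The linear term is proportional to $\mathrm{Tr}(Q_0-\Lambda)=0$. There are only two invariant flavor contractions, so the quadratic term is a combination of $O_s[Q_0]$ and $O_t[Q_0]$.

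*(iv) Two gradients.* The slow lines are now traces of products of $P_\pm$, $A$ and $U(\mathbf r)U^{-1}(\mathbf r')$. Expanding to second order and dropping total derivatives gives

$$
c\,\mathrm{Tr}(P_+AP_-A)+q(A_\parallel),
$$

where $q$ is a quadratic form in the part of $A$ that commutes with $\Lambda$. Take $K'=0$ and let $X$ be any plane wave commuting with $\Lambda$. Then $J=h\Lambda/2$ does not depend on $X$, which forces $q=0$. Finally, $\mathrm{Tr}(P_+AP_-A)=-\frac12O_D[Q_0]$.

Collecting the four cases, we obtain

$$
\mathcal F[J]=\int d^dr\,\Big\{\sum_{i=D,Z,s,t}a_i\,O_i[Q_0]-a_J\,\mathrm{Tr}\Lambda K'\Big\}+\dots\tag{4.4}
$$

At $L$ loops, $a_i$ is $h^{L\epsilon/2}$ times a function of $\epsilon$ and the amplitudes, and the omitted terms are smaller by a power of $h$. The coefficients do not depend on $zT$ or $E$, by (B1), (B2) and dimensional analysis. At tree level $a_i=C_i/4\pi t$.

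## 5. The renormalized perturbation theory

We now prove the theorem by induction on the order. We then derive eq. (2.5) and treat the cases with magnetic couplings.

### 5.1. The inductive step

Assume that the counterterms of order below $\ell$ make $\Phi^{(k)}_\sigma$ finite for all $k<\ell$ and all $\sigma$. This is trivially true for $\ell=1$.

By section 3, the coefficients of the pole part $\Delta$ of $\Phi^{(\ell)}$ are polynomials in $h$. By eq. (4.1) and (A3), they grow at most as $h^{1-V_K}$ times powers of $\ln h$. Hence

$$
\Delta=\Delta_0[W]+h\,\Delta_1[W]+\Delta_2[W]\cdot K,\tag{5.1}
$$

where the last term is linear in $K$ and the three functionals do not depend on $h$.

The free energy is the sum of trees built from irreducible vertices, and these trees involve only finite sums. Since all lower orders are finite, the pole part of $\mathcal F^{(\ell)}$ is $\Delta[W_{\rm cl};K]$. Here $W_{\rm cl}$ is the tree-level saddle point for the given source.

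Take the source (4.2), and write $Q_0=W_0+\Sigma_0$ with $\Sigma_0=\Lambda\sqrt{1-W_0^2}$. Then

$$
K=\tfrac h2(\Sigma_0-\Lambda)+K'',\qquad W_{\rm cl}=W_0+\frac{W_1}{h}+O(h^{-2}),\tag{5.2}
$$

where $K''$ is the part of $U^{-1}K'U$ that commutes with $\Lambda$. The coefficient $W_1$ does not depend on $K'$. Indeed, in the rotated frame $K'$ exerts no force at $Q=\Lambda$, and it changes the stiffness $h$ only by a relative amount $1/h$.

Equations (5.1) and (5.2) contain no logarithms of $h$. Comparison with eq. (4.4) shows that the poles of the five coefficients $a_i^{(\ell)}$ are independent of $h$. They depend only on $N$ and, analytically, on the amplitudes.

Adding $t^\ell C_i^{(\ell)}$ to the action shifts $a_i^{(\ell)}$ by $C_i^{(\ell)}/4\pi$. We choose these five counterterms to cancel the five poles. They enter $\Phi^{(\ell)}$ at tree level, so the new $\Delta$ is still independent of $\sigma$ and still has the form (5.1). By eq. (4.4) it now satisfies

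$$
\lim_{h\to\infty}\Delta[W_{\rm cl};K]=0\qquad\text{for all }X,\ K'.\tag{5.3}
$$

The maps $X\mapsto W_0$, for $X$ anticommuting with $\Lambda$, and $K'\mapsto K''$ are invertible as formal series. We may therefore regard $W_0$ and $K''$ as arbitrary, and read eq. (5.3) in three steps.

1. The only term of order $h^0$ that depends on $K'$ is $\Delta_2[W_0]\cdot K''$. Hence $\Delta_2=0$.
2. The term of order $h$ is then $h\Delta_1[W_0]$. Hence $\Delta_1=0$.
3. The remaining limit is $\Delta_0[W_0]$. Hence $\Delta_0=0$.

Thus $\Phi^{(\ell)}_\sigma$ is finite for all $\sigma$, and so is $\mathcal F^{(\ell)}$ for arbitrary sources. This closes the induction.

### 5.2. The compressibility

Equation (2.5) expresses particle conservation, and is known at low order [1,3,6]. To prove it in general, consider the diagrams expanded around

$$
Q_0=\mathrm{sgn}(\hat\varepsilon-2\pi Tk_\alpha),\qquad k_1=1,\quad k_2=-1,\quad k_{\alpha>2}=0,
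$$

with $J=hQ_0/2$. This background comes from a constant permutation $U$ inside the window. The evaluation in section 4.3 did not use the smallness of $U-1$. It gives $4\pi TzN(a_Z+a_s)$ per unit volume.

We evaluate the same diagrams a second time, shifting the frequency labels of replica $\alpha$ by $2\pi Tk_\alpha$. This turns $Q_0$ into $\Lambda$. Apart from the tree-level constant, the only change inside the braces of eq. (2.2) is the term

$$
-2\pi Tz\,(C_Z+C_s)\sum_\alpha k_\alpha\,\mathrm{Tr}\,I_0^\alpha(Q-\Lambda).\tag{5.4}
$$

We expand in this term and regard all segments as fast. All clusters then have $k=0$, where a closed line without nodes also counts as a cluster.

A cluster with $p$ insertions of (5.4) contributes $1-p$ to the exponent (4.1). It also carries the replica factor $\sum_\alpha k_\alpha^p$, which vanishes for $p=0$ and $p=1$. At the order of eq. (4.4), only a single cluster with $p=2$ can survive. Its total contribution has the form $b\sum_\alpha k_\alpha^2$.

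To find $b$, set all $k_\alpha=1$ at general $n$. The perturbation (5.4) then vanishes identically, because $\mathrm{Tr}(Q-\Lambda)=0$. On the other hand, the term linear in $n$ of its second-order contribution is $bn$. Hence $b=0$.

It follows that $a_Z+a_s=(C_Z+C_s)/4\pi t$, with no loop corrections. The left-hand side is finite, while the counterterms are pure poles. This gives eq. (2.5) and completes the proof.

### 5.3. Magnetic couplings

Magnetic impurities leave only the singlet diffuson. This is the case $N=1$ of the theorem.

A Zeeman field makes $Q$ diagonal in spin and restricts $\tau_a$ to $1/\sqrt2$ and $\sigma_z/\sqrt2$. As in ref. [3], we take the two spin projections to be equivalent. Only the flavor counting in section 4.3 changes. Each closed slow line has a definite spin, and its trace without insertions is again proportional to $n$. Symmetry under exchange of the projections allows one structure each in (i), (ii) and (iv), and two in (iii). The theorem therefore holds in this case too.

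The trace of $Q-\Lambda$ now vanishes for each spin separately. Repeating section 5.2 with only one projection shifted gives, in addition, $C_Z+C_t=1+\gamma_t$.

## 6. The renormalization group equations

We end by translating the theorem into scaling equations. With $Z\propto\mu^\epsilon z/t$, the bare parameters are

$$
t_0=\mu^{-\epsilon}\frac{t}{C_D},\qquad Z_0=ZC_Z,\qquad \gamma_{i,0}=\frac{C_i}{C_Z}\quad(i=s,t).
$$

They do not depend on $\mu$. Let $s=-2\ln\mu$, and let $r_i(t,\gamma_s,\gamma_t)$ be the coefficient of $1/\epsilon$ in $C_i$. Since the correlation functions are finite, the standard argument of minimal subtraction [15] gives

$$
\frac{dt}{ds}=-\frac\epsilon2t-\frac{t^2}{2}\,\partial_tr_D,\qquad
\frac{d\gamma_t}{ds}=\frac t2\,\partial_t(r_t-\gamma_tr_Z),\tag{6.1}
$$

$$
\frac{d\ln Z}{ds}=\frac t2\,\partial_tr_Z,\qquad
\frac{d\gamma_s}{ds}=-(1+\gamma_s)\frac{d\ln Z}{ds},\qquad
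\frac{d\ln\zeta}{ds}=\frac t2\,\partial_tr_J.\tag{6.2}
$$

For $N=2$ the known one-loop terms [1,2,8] are

$$
\frac{dt}{ds}=-\frac\epsilon2t+t^2\big[f(\gamma_s)+3f(\gamma_t)\big],\qquad
\frac{d\gamma_t}{ds}=\frac t2(1+\gamma_t)(\gamma_t-\gamma_s),\qquad
\frac{d\ln Z}{ds}=\frac t2(\gamma_s+3\gamma_t),
$$

with $f(\gamma)=1-(1+1/\gamma)\ln(1+\gamma)$. For $\gamma_s\to-1$ they become the equations of ref. [3]. The following properties, previously checked at low order, now hold at every order.

1. The flow closes on $t,\gamma_s,\gamma_t$, and neither $Z$ nor $\zeta$ feeds back into it. No frequency-dependent amplitude, three-body amplitude or random Landau parameter is needed as a counterterm.
2. The compressibility factor $Z_s=Z(1+\gamma_s)$ is invariant. In a Zeeman field $Z_t$ is invariant as well.
3. Every coefficient of the group equations is analytic for $\gamma_s,\gamma_t>-1$. No finite order can produce a singularity at finite $\gamma_t$.
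4. All higher poles are fixed by the simple ones. The relation verified in eq. (35) of ref. [8] is a two-loop instance.

Several questions remain open. For the unscreened Coulomb interaction, the equations for $t$, $\gamma_t$ and $Z$ are the limit $\gamma_s\to-1$ of eqs. (6.1) and (6.2). This limit is finite in the published two-loop cases [7,8], but we have not proved that it is finite at every order. We have not treated composite operators that sum over all frequencies, such as the current. Nor does the theorem decide where the runaway flow of $\gamma_t$ ends.

## Appendix A. Analytic properties of the diagrams

After the Gaussian momentum integrals, a diagram is a finite sum of terms

$$
\int\prod_ldu_l\;\mathcal U^{-d/2-q}\,\mathcal N\,e^{-\mathcal V/\mathcal U-h\sum_lu_l}\,\Theta(u),\qquad
\Theta=\sum_{\text{frequencies}}\mathcal P\,e^{-\sum_lu_lz_l\omega_l}.\tag{A.1}
$$

Here $\mathcal U$ and $\mathcal V\ge0$ are the Symanzik polynomials, $q$ is an integer, and $\mathcal N$ and $\mathcal P$ are polynomials. Each $z_l$ equals $z$ or $z(1+x_l\gamma_a)$, and so is bounded away from zero. The integrals over the $x_l\in[0,1]$ are left implicit.

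**The frequency sum.** Fix the signs of all frequencies, including the external ones, and label each by the integer $(|\varepsilon|/\pi T-1)/2\ge0$. The allowed labels are the non-negative integer solutions of a system of linear equations. Any such set is a finite disjoint union of sets $b+\mathbb Nv_1+\dots+\mathbb Nv_r$, with linearly independent non-negative vectors $v_i$ [18].

At given external frequencies, a vector $v_i$ that changes an external label can be used only a number of times bounded by those labels. Absorbing these vectors into $b$ leaves polynomially many base points, of polynomial size. The other vectors give geometric series. Thus $\Theta$ is a sum of terms

$$
e^{-\sum_lu_lz_l\omega_l(b)}\prod_i\big(1-e^{-y_i}\big)^{-1},\qquad y_i=\sum_lu_lz_l\,\omega_l(v_i),
$$

and of the derivatives that generate $\mathcal P$. Here $\omega_l(v_i)\ge0$ is the increment of $\omega_l$ along $v_i$.

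Every summed frequency lies on one side of some propagator, so the $\omega_l(v_i)$ are not all zero. They are also conserved at each vertex. Hence **the lines that appear in $y_i$ contain a closed loop.**

**The parameter integrals.** In the Hepp sector [19] $u_1\le\dots\le u_I$, put $u_l=\xi_l\xi_{l+1}\cdots\xi_I$. Then $\mathcal U$ and each $y_i$ are monomials times polynomials bounded away from zero, and $\mathcal V/\mathcal U$ is smooth.

The power of $\xi_l$ in eq. (A.1) is an integer minus $L_ld/2$, where $L_l$ counts the loops formed by the lines $1,\dots,l$. If $L_l=0$, then $\xi_l$ divides neither $\mathcal U$ nor any $y_i$, and no negative power occurs. The integral therefore converges for sufficiently negative $\mathrm{Re}\,d$.

Integration by parts in the $\xi_l$ continues it meromorphically. The derivatives produce only polynomial factors in $h$, the momenta, $b$ and $\xi_I$. The restriction $u\le\sigma$ is simply $\xi_I\le\sigma$, and large $\xi_I$ is damped by $e^{-h\xi_I}$. This proves (A1) and (A2). Taylor expansion of the smooth factor in $\xi_I$, that is, Watson's lemma, proves (A3).

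## Appendix B. The frequency sums at large mass

We use the diagrams of section 4, at very negative $\mathrm{Re}\,d$. Up to the power of $h$ given by scaling, the kernel is

$$
\sum_{\text{fast frequencies}}F\big(z\varepsilon_e/h,\;\mathbf p/\sqrt h\big)\prod_e\theta(\pm\varepsilon_e-E),\tag{B.1}
$$

where $e$ runs over the fast segments and $F$ is smooth.

**Decay.** The flow $\omega_l$ is conserved at each vertex up to terms of order $E$. Decomposing it into cycles, we find a loop on which every $\omega_l\ge\omega_{\max}/I-O(E)$. Each spanning tree omits a line of this loop, so

$$
\mathcal U\le\mathrm{const}\times\Big(\sum_{l\in\text{loop}}u_l\Big)\Big(\sum_lu_l\Big)^{L-1}.
$$

The factor $\mathcal U^{-d/2}$ then makes $F$, and any fixed number of its derivatives, decay as any prescribed power of $\omega_{\max}/h$, provided $\mathrm{Re}\,d$ is negative enough.

This proves absolute convergence, and justifies the Taylor expansions in slow frequencies and external momenta. It also shows that (B.1) is a dominated Riemann sum, in which each independent frequency contributes at most a factor $h$. This is eq. (4.1).

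**Proof of (B1).** Suppose that cutting one fast segment disconnects a cluster. Nodes have four legs, so each part has an odd number of slow legs. For $k\le2$, one part has exactly one. The cut segment then carries the frequency of that leg, and cannot be fast.

Every fast frequency is thus a nonzero linear form $y_e$ in the loop frequencies, plus a bounded shift. The leading term of (B.1) is the integral of $F$ over the cone $\pm y_e>0$. It does not depend on the shifts or on $E$.

**Proof of (B2).** In a cluster with $k=1$, route the slow frequency along a fixed path, so that $\varepsilon_e=y_e+c_e\varepsilon_C$ with $c_e\in\{0,\pm1\}$. The $y_e$ run over a lattice that does not depend on $\varepsilon_C$.

Two forms $y_e$ and $y_{e'}$ are proportional only if cutting both segments disconnects the cluster. Each part then has an even number of slow legs, so one part has none. The two segments therefore carry exactly the same frequency. Their step functions either coincide or exclude each other, so we may keep one step function for each such class. This rules out a term in $|\varepsilon_C|$.

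Now write $\theta(\pm\varepsilon_e-E)=\theta(\pm y_e)+\rho_e$, where $\rho_e$ is supported in a layer of bounded width, and expand the product. There are three kinds of terms.

- The term without any $\rho_e$ depends on $\varepsilon_C$ only through $F$. Its Taylor expansion gives a constant plus a term linear in the $\varepsilon_C$, smaller by $1/h$.
- A term with one $\rho_e$ is smaller by $1/h$. At leading order it is an integral over the hyperplane $y_e=0$, multiplied by $\sum_{y_e}\rho_e$. This sum counts the lattice points in the layer, with sign, and is exactly an affine function of $\varepsilon_C$.
- Terms with two or more factors $\rho_e$ confine two independent frequencies, and are smaller by $1/h^2$.

The dependence on the slow frequencies is therefore affine to the required order, which is (B2).
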